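\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Counting square integrable rational functions by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
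Let $p$ be a polynomial in two variables that has no zeros in the
bidisk and is coprime to its reflection $\tilde p$. Knese computed the
dimension of the space of numerators $q$ of bounded bidegree for which
$q/p$ is square integrable on the two-torus. We give a short elementary
proof of his formula in the full range of bidegrees. Integrating out
one variable leaves a matrix weight on the circle. The weight is the
inverse of a Schur--Cohn matrix, whose determinant is a resultant of
$p$ and $\tilde p$. Row and column operations remove the zeros of this
determinant on the circle two at a time, and each step imposes exactly
one linear condition on $q$. We also recover Knese's pointwise test for
square integrability and his generators for the ideal of numerators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational function that is holomorphic on the bidisk $\D^2$ can be
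singular at points of the torus $\T^2$ and still belong to $L^2(\T^2)$.
Fix a denominator $p\in\C[z,w]$ without zeros in $\D^2$, and put
\[
\mcI_p=\{q\in\C[z,w]: q/p\in L^2(\T^2)\},\qquad
\mcP_{j,k}=\{q\in\mcI_p:\deg_z q\le j,\ \deg_w q\le k\}.
\]
We return to two questions from Knese's paper \cite{K15}.

\begin{question}\label{qdim}
How many linearly independent polynomials does $\mcP_{j,k}$ contain?
\end{question}

\begin{question}\label{qideal}
How can the members of $\mcI_p$ be recognized?
\end{question}

Problems of this kind arose in Goodman's work on two-dimensional
filters \cite{Goodman}. They also govern the sums of squares formulas,
or Agler decompositions, attached to a rational inner function. Such a
decomposition is unique exactly when a certain one of the spaces
$\mcP_{j,k}$ is zero \cite{K10}.

If $p$ has bidegree $(n,m)$, its reflection is
$\tilde p(z,w)=z^nw^m\overline{p(1/\bar z,1/\bar w)}$. As in
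\cite{K15}, call $p$ \emph{semi-stable} if it has no zeros in $\D^2$
and is coprime to $\tilde p$. Write $N_{\T^2}(p,\tilde p)$ for the sum
of the intersection multiplicities of $p$ and $\tilde p$ at the points
of $\T^2$. The main theorem of \cite{K15} answers Question \ref{qdim},
and our purpose is to give a simpler proof of it.

\begin{introthm}[{Knese \cite[Theorem B and Section 13]{K15}}]\label{thmdim}
Let $p$ be semi-stable of bidegree $(n,m)$. For all nonnegative
integers $j\ge n-1$ and $k\ge m-1$,
\[
\dim\mcP_{j,k}=(j+1)(k+1)-\tfrac12N_{\T^2}(p,\tilde p).
\]
\end{introthm}

This range of $j,k$ is the one proved in \cite[Section 13]{K15}.
Outside it the formula can fail; see Section \ref{secex2}.

We know of two earlier approaches. The original proof starts from the
Agler decompositions and orthogonality relations of \cite{K10,BK}. It
constructs two commuting contractions on $\mcP_{n-1,m-1}$, dilates
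them, and matches their joint generalized eigenspaces with the common
zeros of $p$ and $\tilde p$ off the torus. B\'ezout's theorem then
gives the count on the torus. Later, Knese \cite{K24} proved a local
version as part of a complete $L^r$ theory. That argument uses the
Puiseux series model of Bickel, Knese, Pascoe and Sola \cite{BKPS}, a
quadrature formula on slices, and a matching between the branches of
the model and those of a generic member of a real pencil. The local
statement concerns germs, so it involves no bound on the bidegree.

The proof below shares with \cite{K24} the idea of integrating one
variable at a time. After that it is linear algebra. It needs no Agler
decomposition, dilation, spectral factorization or Puiseux series. The
same set-up gives a quick proof of Knese's answer to Question
\ref{qideal}.

\begin{introthm}[{Knese \cite[Theorem A]{K15}}]\label{thmineq}
Let $p$ be nonconstant and semi-stable of bidegree $(n,m)$, and put
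\[
W=(n+m)|p|^2-2\Re\big(\bar p\,(z\partial_zp+w\partial_wp)\big).
\]
A polynomial $q$ lies in $\mcI_p$ if and only if $|q|^2\le cW$ on
$\T^2$ for some $c>0$.
\end{introthm}

The generators of $\mcI_p$ found in \cite{K15} are recovered in
Corollary \ref{corgen}. The results of \cite{K15} on non-tangential
limits are a separate topic, which we do not discuss.

\section{Overview of the paper}

Theorem \ref{thmdim} follows from three facts about one matrix function
$H(w)$ on the circle.

First, if $f(w)$ is the column of coefficients of $q(\cdot,w)$, then
the integral of $|q/p|^2$ in $z$ equals $f^*H^{-1}f$ (Section
\ref{secSC}). Here $H$ is the Schur--Cohn matrix \cite{Cohn} of
$p(\cdot,w)$, and the identity is a form of the Gohberg--Semencul
formula \cite{GS}. Geronimo, Iliev and Knese used it with a parameter
in \cite[Section 6]{GIK1}. The matrix also appears in
\cite[Appendix B]{K15} as a means of computing Agler decompositions.
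To treat all $j$ at once we regard $p$ as having degree $j+1$ in $z$,
a device also found in \cite{GIK2}.

Second, $\det H$ is a resultant, so its zeros count intersections of
$p$ and $\tilde p$ (Sections \ref{secSC} and \ref{secres}). This is
classical as well.

Third, integrability of $f^*H^{-1}f$ imposes one independent condition
on $f$ for every two zeros of $\det H$ on the circle (Section
\ref{secelim}). The step that removes a pair of zeros is the symmetric
factor extraction used in spectral factorization by Davis \cite{Davis}
and Callier \cite{Callier}. What we add is that this step, with a
separate degree bound for each row, preserves the dimension we want to
compute.

Sections \ref{secSC}--\ref{secdim} contain the whole proof of Theorem
\ref{thmdim}, including proofs of the two classical facts. We quote
only textbook material: Hurwitz's theorem, the finiteness of the common
zeros of two coprime polynomials, the Smith normal form, and the
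splitting of an Artinian ring into local rings. Section \ref{secgen}
treats Question \ref{qideal}.

Throughout, $\sigma$ is normalized arc length on $\T$.

\section{Example: $p=2-z-w$}

All three facts can be seen in this example, where $H$ is a scalar. For
$w\in\T\setminus\{1\}$, a geometric series gives
\[
\int_\T\frac{d\sigma(z)}{|2-w-z|^2}=\frac1{H(w)},\qquad
H(w)=|2-w|^2-1=2|1-w|^2.
\]
So a polynomial $q(w)$ lies in $\mcI_p$ exactly when $q(1)=0$, and
$\dim\mcP_{0,k}=(k+1)-1$. On the other hand, substituting $z=2-w$ into
$\tilde p=2zw-z-w$ gives $-2(1-w)^2=wH(w)$, so that
$N_{\T^2}(p,\tilde p)=2$. The double zero of $H$ accounts both for the
two intersections and for the one condition on $q$.

\section{Background: the Schur--Cohn matrix}\label{secSC}

Fix $d\ge1$. We identify a polynomial in $z$ of degree less than $d$
with its column of coefficients in $\C^d$. Matrix indices run from $0$
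to $d-1$.

Let $g=\sum g_iz^i$ have degree at most $d$, with $g_i=0$ for $i<0$ and
for $i>d$. Put $g^\sharp(z)=z^d\overline{g(1/\bar z)}$, and define
$d\times d$ matrices by
\begin{equation}\label{defH}
A_{ab}=g_{a-b},\qquad B_{ab}=\overline{g_{d-a+b}},\qquad H=AA^*-BB^*.
\end{equation}
The matrices $A$ and $B$ are lower triangular and Toeplitz, so they
commute. Consider the Sylvester map $(u,v)\mapsto gu+g^\sharp v$, from
pairs of polynomials of degree less than $d$ to polynomials of degree
less than $2d$. Reading off the lower $d$ and the upper $d$
coefficients shows that its matrix is
\begin{equation}\label{syl}
S=\begin{pmatrix}A&B\\B^*&A^*\end{pmatrix},
\qquad\text{and hence}\qquad
S\begin{pmatrix}A^*&0\\-B^*&I\end{pmatrix}
=\begin{pmatrix}H&B\\0&A^*\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lemSC}
If $g$ has no zeros in $\overline\D$, then $\det H=\det S$, the matrix
$H$ is positive definite, and
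\[
\int_\T\frac{|f|^2}{|g|^2}\,d\sigma=f^*H^{-1}f\qquad(f\in\C^d).
\]
\end{lemma}

\begin{proof}
Since $g_0\ne0$, the matrix $A$ is invertible. Taking determinants in
\eqref{syl} gives $\det S=\det H$.

Let $x\in\C^d$, $u=A^*x$ and $v=B^*x$. The first block column of
\eqref{syl} says that $Hx=gu-g^\sharp v$ as polynomials. On $\T$ we
have $g^\sharp=z^d\bar g$, so
\[
\int_\T\frac{f\,\overline{Hx}}{|g|^2}\,d\sigma
=\langle f/g,\,u\rangle_{L^2(\T)}-\langle f,\,z^dv/g\rangle_{L^2(\T)}.
\]
The last term is zero, because the Taylor series of $z^dv/g$ has no
terms of degree less than $d$. The first $d$ Taylor coefficients of
$f/g$ form the vector $A^{-1}f$. The integral therefore equals
$u^*A^{-1}f=x^*f$. Taking $f=x$ shows that $H$ is injective. Taking
$x=H^{-1}f$ gives the stated formula, which in turn shows that $H$ is
positive definite.
\end{proof}

We will also use the Cauchy--Schwarz inequality for a positive definite
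matrix $H$:
\begin{equation}\label{CS}
|x^*f|^2\le(x^*Hx)(f^*H^{-1}f).
\end{equation}

\section{Background: resultants and intersection multiplicities}\label{secres}

For $\xi\in\C^2$, let $\mathcal O_\xi$ be the ring of rational
functions that are regular at $\xi$. The intersection multiplicity of
$P,Q\in\mathcal O_\xi$ is $N_\xi(P,Q)=\dim_\C\mathcal O_\xi/(P,Q)$.
The next lemma is standard. Note that it does not ask for coordinates in
general position.

\begin{lemma}\label{lemres}
Let $\tau\in\C$, and let $R$ be the ring of rational functions of $w$
with no pole at $\tau$. Let $P,Q\in R[z]$ have degree at most $d$, and
let $\Delta\in R$ be the determinant of
\[
S:R[z]_{<d}\oplus R[z]_{<d}\to R[z]_{<2d},\qquad S(u,v)=Pu+Qv,
\]
where the subscripts bound the degree. If $\Delta\not\equiv0$ and the
coefficient of $z^d$ in $Q$ does not vanish at $\tau$, then
\[
\ord_\tau\Delta=\sum_{\lambda\in\C}N_{(\lambda,\tau)}(P,Q).
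\]
\end{lemma}

\begin{proof}
The Smith normal form of $S$ over $R$ is diagonal with entries
$(w-\tau)^{e_i}$. So the cokernel of $S$ has dimension
$\sum e_i=\ord_\tau\Delta$, and a power of $w-\tau$ annihilates it.

The leading coefficient of $Q$ is a unit, so we can divide by $Q$ with
remainder. Hence $R[z]_{<2d}$ maps onto $R[z]/(P,Q)$. The kernel is the
range of $S$: if $\deg(Pu+Qv)<2d$, we can arrange $\deg u<d$ by
division, and this forces $\deg v<d$. Thus the cokernel of $S$ is the
algebra $R[z]/(P,Q)$.

A finite dimensional commutative algebra is the product of its
localizations at its maximal ideals \cite[Theorem 8.7]{AM}. Here these
ideals contain $w-\tau$, so they correspond to the common zeros
$(\lambda,\tau)$ of $P$ and $Q$. The localizations are the algebras
$\mathcal O_{(\lambda,\tau)}/(P,Q)$, and we add their dimensions.
\end{proof}

\section{Removing the zeros of a matrix weight}\label{secelim}

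\begin{prop}\label{propelim}
Let $H(w)$ be a $d\times d$ matrix of Laurent polynomials that is
positive semidefinite on $\T$, with $\det H\not\equiv0$. Let $Z(H)$ be
the number of zeros of $\det H$ on $\T$, counted with multiplicity.
Suppose that $\mu_0,\dots,\mu_{d-1}$ are integers with
\begin{equation}\label{deg}
H_{ab}\in\operatorname{span}\{w^i:-\mu_b\le i\le\mu_a\}
\quad\text{for all }a,b.
\end{equation}
Then the space
\[
V(H,\mu)=\Big\{f\in\C[w]^d:\ \deg f_a<\mu_a\text{ for all }a,\quad
\int_\T f^*H^{-1}f\,d\sigma<\infty\Big\}
\]
has dimension $\sum_a\mu_a-\frac12Z(H)$.
\end{prop}

\begin{proof}
No diagonal entry of $H$ vanishes identically, so \eqref{deg} forces
$\mu_a\ge0$ for all $a$. We use induction on $Z(H)$. If $Z(H)=0$, then
$H^{-1}$ is bounded on $\T$ and the dimension is $\sum\mu_a$.

Otherwise choose $\tau\in\T$ and $x\ne0$ with $H(\tau)x=0$. Among the
indices $s$ with $x_s\ne0$, pick one for which $\mu_s$ is largest. Let
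$L$ be the identity matrix with row $s$ replaced by $x^*$. Then $L$ is
invertible. It replaces row $s$ by a combination of rows $a$ with
$\mu_a\le\mu_s$, and $L^{-1}$ does the same. Consequently $LHL^*$
satisfies \eqref{deg}, and $f\mapsto Lf$ is a bijection from $V(H,\mu)$
to $V(LHL^*,\mu)$. Also $Z(LHL^*)=Z(H)$, and column $s$ of
$LH(\tau)L^*$ is $LH(\tau)x=0$. We may therefore assume that row $s$
and column $s$ of $H$ vanish at $\tau$. Since $H_{ss}\ge0$ on $\T$,
this entry vanishes at $\tau$ to order at least two.

Let $D(w)$ be the identity matrix with its $(s,s)$ entry replaced by
$w-\tau$, and define $H'$ on $\T$ by
\[
H=DH'D^*.
\]
Thus we divide row $s$ by $w-\tau$ and column $s$ by $w^{-1}-\bar\tau$.
By the vanishing just noted, the entries remain Laurent polynomials.
The first division lowers the highest exponent by one and keeps the
lowest. The second raises the lowest exponent by one and keeps the
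highest. So $H'$ satisfies the hypotheses of the proposition with
$\mu'_s=\mu_s-1$ and $\mu'_a=\mu_a$ for $a\ne s$. Moreover
$Z(H')=Z(H)-2$.

If $f\in V(H,\mu)$, then \eqref{CS} gives
$|f_s|^2/H_{ss}\le f^*H^{-1}f$ almost everywhere. As
$H_{ss}=O(|w-\tau|^2)$, integrability forces $f_s(\tau)=0$. Hence
$f=Dh$ for a polynomial vector $h$ with $\deg h_a<\mu'_a$. For every
such $h$ we have $(Dh)^*H^{-1}(Dh)=h^*(H')^{-1}h$. It follows that
$V(H,\mu)=D\,V(H',\mu')$, and by induction its dimension is
\[
\Big(\sum_a\mu_a-1\Big)-\tfrac12\big(Z(H)-2\big)
=\sum_a\mu_a-\tfrac12Z(H).\qedhere
\]
\end{proof}

\section{The dimension formula: Theorem \ref{thmdim}}\label{secdim}

We first recall, as in \cite{K15}, that for semi-stable $p$,
\begin{equation}\label{face}
p\text{ has no zeros on }\D\times\T
\text{ and only finitely many on }\T^2.
\end{equation}
Indeed, for $\tau\in\T$ Hurwitz's theorem shows that $p(\cdot,\tau)$
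either has no zeros in $\D$ or is identically zero. In the second case
$w-\tau$ would divide both $p$ and $\tilde p$. The zeros of $p$ on
$\T^2$ are common zeros of the coprime polynomials $p$ and $\tilde p$,
so there are finitely many.

\begin{proof}[Proof of Theorem \ref{thmdim}]
Put $d=j+1\ge n$. For $w\in\T$, let $H(w)$ be the matrix \eqref{defH}
formed from $g=p(\cdot,w)$. The entries of $A$ and $B^*$ are
polynomials in $w$ of degree at most $m\le k+1$. So $H$ satisfies
\eqref{deg} with every $\mu_a=k+1$. By \eqref{face}, Lemma \ref{lemSC}
applies for all but finitely many $w\in\T$. Thus $H$ is positive
definite at those points and, by continuity, semidefinite on all of
$\T$. For $q=\sum_{a<d}f_a(w)z^a$, the same lemma gives
\begin{equation}\label{slice}
\int_\T\int_\T\frac{|q|^2}{|p|^2}\,d\sigma(z)\,d\sigma(w)
=\int_\T f^*H^{-1}f\,d\sigma(w).
\end{equation}
This identifies $\mcP_{j,k}$ with $V(H,\mu)$. By Proposition
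\ref{propelim},
\[
\dim\mcP_{j,k}=(j+1)(k+1)-\tfrac12Z(H).
\]

It remains to find $Z(H)$. Let $Q=z^{d-n}w^{-m}\tilde p$, so that
$Q(\cdot,w)=p(\cdot,w)^\sharp$ for $w\in\T$. Let $\Delta(w)$ be the
determinant of the Sylvester map of $p$ and $Q$. By Lemma \ref{lemSC},
the Laurent polynomials $\det H$ and $\Delta$ agree at infinitely many
points, so they are equal.

Fix $\tau\in\T$. The coefficient of $z^d$ in $Q(\cdot,\tau)$ is
$\overline{p(0,\tau)}\ne0$, so Lemma \ref{lemres} applies. The zeros of
$p(\cdot,\tau)$ lie in $|z|\ge1$, and by reflection those of
$Q(\cdot,\tau)$ lie in $|z|\le1$. Every common zero $(\lambda,\tau)$ is
therefore on $\T^2$, where $z^{d-n}w^{-m}$ is a unit of the local ring.
Summing over $\tau$ gives
\[
Z(H)=\sum_{\tau\in\T}\ord_\tau\Delta
=\sum_{\xi\in\T^2}N_\xi(p,Q)=N_{\T^2}(p,\tilde p).\qedhere
\]
\end{proof}

\begin{remark}
Semi-stability was used only through \eqref{face}. So Theorem
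\ref{thmdim} holds for every polynomial satisfying \eqref{face}, even
one with zeros in $\D^2$.
\end{remark}

\section{Theorem \ref{thmineq} and generators for $\mcI_p$}\label{secgen}

We need two identities in one variable. If
$g(t)=g(0)\prod_{i=1}^d(1-\alpha_it)$, where some $\alpha_i$ may be
zero, then logarithmic differentiation gives
\begin{equation}\label{poisson}
d-2\Re\frac{tg'(t)}{g(t)}
=\sum_{i=1}^d\frac{1-|\alpha_i|^2}{|1-\alpha_it|^2}
\qquad(t\in\T,\ g(t)\ne0).
\end{equation}
Next, in the setting of \eqref{defH}, let $z\in\T$,
$x=(1,\bar z,\dots,\bar z^{d-1})^{\mathsf T}$ and
$r_a=\sum_{i>a}g_iz^i$. Then $|(B^*x)_a|=|r_a|$ and
$|(A^*x)_{d-1-a}|=|g(z)-r_a|$. Since $\sum_ar_a=zg'(z)$, we get
\begin{equation}\label{diag}
x^*Hx=\sum_{a=0}^{d-1}\big(|g(z)-r_a|^2-|r_a|^2\big)
=d\,|g(z)|^2-2\Re\big(\overline{g(z)}\,zg'(z)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmineq}]
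Write $W=W_1+W_2$, where
\[
W_1=n|p|^2-2\Re(\bar p\,z\partial_zp),\qquad
W_2=m|p|^2-2\Re(\bar p\,w\partial_wp).
\]
By \eqref{face} and \eqref{poisson}, for all but finitely many $w\in\T$
the function $W_1/|p|^2$ is a sum of $n$ Poisson kernels in $z$. So it
is nonnegative and has mean $n$ on $\T^2$. By symmetry, $W_2/|p|^2$ is
nonnegative with mean $m$. Hence $|q|^2\le cW$ implies $q\in\mcI_p$.

Conversely, let $q\in\mcI_p$, and choose $d\ge\max(n,1)$ with
$d>\deg_zq$. In \eqref{slice}, the function $f^*H^{-1}f$ agrees on $\T$
with a rational function of $w$. Being integrable, it has no poles on
$\T$, so it is bounded by a constant $c_1$. Now \eqref{CS},
\eqref{diag} and continuity give
\[
|q|^2\le c_1\big(W_1+(d-n)|p|^2\big)\quad\text{on }\T^2.
\]
As $W_1\le W$, it suffices to bound $|p|^2$ by a multiple of $W$.

For $(z,w)\in\T^2$, write
$p(tz,tw)=p(0,0)\prod_{i=1}^{n+m}(1-\alpha_it)$, where
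$|\alpha_i|\le1$. The coefficient of $t^{n+m}$ shows that
$\gamma=\prod|\alpha_i|$ does not depend on $(z,w)$. By \eqref{face},
some circle $\{(tz,tw):t\in\T\}$ contains no zero of $p$. For that
circle all $|\alpha_i|<1$, and so $\gamma<1$ because $n+m\ge1$.
At any point of $\T^2$ where $p\ne0$, identity \eqref{poisson} with
$t=1$ now yields
\[
\frac W{|p|^2}=\sum_i\frac{1-|\alpha_i|^2}{|1-\alpha_i|^2}
\ge\frac14\sum_i(1-|\alpha_i|^2)\ge\frac{1-\gamma^2}4.\qedhere
\]
\end{proof}

We turn to generators. Let $\mcG=\mcP_{n-1,m-1}$, where a space with a
negative index is zero. Knese's spaces are the following orthogonal
complements in $L^2(\T^2)$ with the weight $|p|^{-2}$:
\[
\mcE_1=\mcP_{n-1,m}\ominus w\mcG,\qquad
\mcF_1=\mcP_{n-1,m}\ominus\mcG,\qquad
\mcF_2=\mcP_{n,m-1}\ominus\mcG.
\]

\begin{corollary}[{Knese \cite[Theorem 7.1]{K15}}]\label{corgen}
If $p$ is nonconstant and semi-stable, then $\mcE_1$, $\mcF_1$ and
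$\mcF_2$ generate the ideal $\mcI_p$.
\end{corollary}

\begin{proof}
Let $J\subset\mcI_p$ be the ideal they generate. If $nm=0$, then $p$
has no zeros on $\T^2$ and $1\in\mcF_1+\mcF_2$. So assume $n,m\ge1$.

We first show that $\mcG\subset J$. As in \cite{K15}, we find two
coprime polynomials in $w$ that multiply $\mcG$ into $J$. Let $M$ be
the compression to $\mcG$ of multiplication by $w$, and let
$\chi=\sum_{i=0}^r\chi_iw^i$ be its characteristic polynomial. If
$Mf=\lambda f$ with $f\ne0$, then
$\|f\|^2=|\lambda|^2\|f\|^2+\|(w-\lambda)f\|^2$, so $|\lambda|<1$.
Hence $\chi$ is coprime to $\tilde\chi=\sum\bar\chi_iw^{r-i}$. For
$f\in\mcG$ we have $wf-Mf\in\mcF_1$ and $f-wM^*f\in\mcE_1$. Iterating
gives $w^if\equiv M^if$ and $f\equiv w^i(M^*)^if$ modulo $J$. Therefore
\[
\chi f\equiv\chi(M)f=0,\qquad
\tilde\chi f\equiv w^r\chi(M)^*f=0\pmod J,
\]
and $f\in J$. It follows that $J$ contains $\mcP_{n-1,m}$ and
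$\mcP_{n,m-1}$.

Let $U_{j,k}$ be the space of all polynomials of bidegree at most
$(j,k)$, and put $U=U_{n-1,m-1}$. By Theorem \ref{thmdim}, the images
of $U$, $U_{n,m-1}$ and $U_{n-1,m}$ in $\C[z,w]/\mcI_p$ have the same
dimension, so they coincide. Thus $zU\subset U+\mcP_{n,m-1}$ and
$wU\subset U+\mcP_{n-1,m}$. This makes $U+J$ an ideal, and it contains
$1$. Hence $U+J=\C[z,w]$, and $\mcI_p=(U\cap\mcI_p)+J=\mcG+J=J$.
\end{proof}

\section{An example with two elimination steps}\label{secex2}

The semi-stable polynomial $p=(4-w)-(3+w)z+z^2$ comes from Agler,
McCarthy and Young \cite{AMY}. With $d=2$,
\[
H=4\begin{pmatrix}4-w-\bar w&-2+w-\bar w\\-2-w+\bar w&4-w-\bar w\end{pmatrix},
\qquad\det H=32|1-w|^4.
\]
So $N_{\T^2}(p,\tilde p)=4$, and $\dim\mcP_{j,k}=(j+1)(k+1)-2$ for
$j\ge1$ and $k\ge0$. At $j=k=0$ the right side would be negative, which
shows that Theorem \ref{thmdim} needs a restriction on $j,k$.

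The proof of Proposition \ref{propelim} also finds the two conditions
on $q=f_0(w)+zf_1(w)$. The kernel of $H(1)$ is spanned by
$(1,1)^{\mathsf T}$, so the first condition is $f_0(1)+f_1(1)=0$. One
step with $s=0$ replaces $H$ and $f$ by
\[
H'=4\begin{pmatrix}2&2\bar w\\2w&4-w-\bar w\end{pmatrix},\qquad
h=\begin{pmatrix}(f_0+f_1)/(w-1)\\f_1\end{pmatrix}.
\]
The kernel of $H'(1)$ is spanned by $(1,-1)^{\mathsf T}$, so the second
condition is $h_0(1)=h_1(1)$. Together they read $q(1,1)=0$ and
$\partial_wq(1,1)=\partial_zq(1,1)$, in agreement with
\cite[Section 15]{K15}.

\section*{Notation}

\begin{center}
\begin{tabular}{ll}
$\D$, $\T$, $\sigma$ & unit disk, unit circle, normalized arc length\\
$\mcI_p$, $\mcP_{j,k}$, $\tilde p$, $N_{\T^2}$ & Section 1\\
$g^\sharp$, $A$, $B$, $H$, $S$ & Section \ref{secSC}\\
$\mathcal O_\xi$, $N_\xi$, $\Delta$ & Section \ref{secres}\\
$Z(H)$, $V(H,\mu)$ & Proposition \ref{propelim}\\
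$\mcG$, $\mcE_1$, $\mcF_1$, $\mcF_2$ & Section \ref{secgen}
\end{tabular}
\end{center}

\end{document}
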